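\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\newcommand{\cH}{\mathcal{H}}
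\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}

\title[The Acyclicity Lemma and its converse]{The noncommutative Acyclicity Lemma over arbitrary rings, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bath's noncommutative Acyclicity Lemma bounds the grade of the top homology of a complex over an Auslander regular ring. We prove it over every left Noetherian ring, and over every ring when the terms have finite resolutions by finitely generated projectives. We also strengthen its conclusion to two vanishing conditions. Over Auslander regular rings, and more generally over quasi-Auslander rings, these conditions describe exactly the modules that occur. The quasi-Auslander condition is necessary and sufficient for the corresponding description of their submodules, and, for semiprime rings, of the modules themselves. For relative $\mathscr{D}_X$-modules we obtain a bound on characteristic varieties in every homological degree.
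\end{abstract}

\maketitle

\section{Introduction}

This note determines how far the following noncommutative version of the Peskine--Szpiro Acyclicity Lemma \cite{PS} can be taken. Throughout, \emph{finite} means finitely generated, and $j(N)=\inf\{t \mid \Ext^t_A(N,A)\neq 0\}\in\mathbb{N}\cup\{\infty\}$ is the \emph{grade} of $N$. We write $H_q$ for the homology of a complex of left $A$-modules
\begin{equation}\label{eqn-complex}
M_\bullet = \big[\,0\to M_m\xrightarrow{d_m} M_{m-1}\to\cdots\xrightarrow{d_1} M_0\to 0\,\big],
\end{equation}
and call the nonzero $H_i$ of largest index its \emph{top homology}.

\begin{lemma}[{Bath \cite[Lemma 2.4]{Bath}}]\label{lem-Bath}
Suppose that $A$ is Auslander regular and that each $M_q$ is finite with $\pdim M_q\le m-q$. If the top homology is $H_i$ with $i>0$, then $j(H_i)\le m-i$.
\end{lemma}

Bath's proof works with double $\Ext$ modules, and Auslander's condition is what controls them. We return instead to the covariant argument of Peskine and Szpiro, letting an arbitrary module $N$ play the role of the residue field. This elementary change removes the hypotheses on the ring and gives a stronger conclusion (see Theorem \ref{thm-lemma}).

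\begin{theorem}\label{thm-intro-lemma}
Let $A$ be a ring and $N$ a left $A$-module. Let $M_\bullet$ have top homology $H=H_i$ with $i>0$, and put $k=m-i$. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $M_q$ has a resolution of length at most $m-q$ by finite projectives;
\item $A$ is left Noetherian, $N$ is finite, and each $M_q$ has flat dimension at most $m-q$.
\end{enumerate}
Then
\begin{align}
\Hom_A(N,H)&=0 \quad\text{if } j(N)>k, \tag{A}\label{A}\\
\Ext^1_A(N,H)&=0 \quad\text{if } j(N)>k+1. \tag{B}\label{B}
\end{align}
\end{theorem}

Taking $N\subseteq H$ in \eqref{A} shows that Lemma \ref{lem-Bath} holds over every left Noetherian ring, and for every nonzero submodule of $H_i$. One then wants to know whether \eqref{A} and \eqref{B} are the only restrictions on $H$. This is where a condition of Auslander type is needed. Our main result, contained in Theorem \ref{thm-converse}, identifies it.

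\begin{theorem}\label{thm-intro-converse}
Let $A$ be left and right Noetherian. For $k\ge0$, let $\cH_k$ consist of $0$ and the top homologies $H_i$, with $i>0$ and $m-i=k$, of complexes of finite modules with $\pdim M_q\le m-q$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ is \emph{quasi-Auslander}, that is, $j(\Ext^t_{A^{\op}}(L,A))\ge t$ for all $t$ and all finite right modules $L$;
\item for every $k$, a finite module $H$ lies in $\cH_k$ if and only if \eqref{A} and \eqref{B} hold for all finite $N$, and it embeds in a member of $\cH_k$ if and only if \eqref{A} holds for all finite $N$;
\item for every $k$, the class of submodules of members of $\cH_k$ is closed under extensions.
\end{enumerate}
If $A$ is semiprime, they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item every $\cH_k$ is closed under extensions.
\end{enumerate}
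\end{theorem}

A class defined by the vanishing of $\Ext$ or $\Tor$ against fixed modules is closed under extensions. So over the remaining rings no description of the kind in (b) exists. Example \ref{ex-quiver} shows that (d) does not imply (a) for all Noetherian rings. In the setting of Lemma \ref{lem-Bath} the answer is explicit:

\begin{corollary}\label{cor-intro}
Let $A$ be Auslander regular, or more generally Auslander--Gorenstein. A finite module $H$ lies in $\cH_k$ if and only if
\[
j(\Ext^p_A(H,A))\ge p+2\qquad\text{for all }p>k.
\]
\end{corollary}

For comparison, Bath's proof yields the necessary condition with $p+1$ in place of $p+2$.

The converse builds on the stable module theory of Auslander and Bridger \cite{AB}. Its model is the theorem of Auslander and Reiten \cite{AR} relating condition (a) to extensions of syzygy modules; see also \cite{HN,HI}, where such rings are called quasi-Gorenstein. That theory concerns the case $k=0$. For general $k$ the closest work is Otake's. He studied embeddings into modules of projective dimension at most $k$ over commutative rings, for modules of locally finite G-dimension \cite{O1}, and related them to torsionfreeness of syzygies over Noetherian rings \cite{O2,O3}. Pommaret gave such embeddings for pure differential modules \cite[Corollary 2.29]{Po}. Our auxiliary results (Proposition \ref{prop-AB} and Lemmas \ref{lem-transpose}--\ref{lem-strong}) are versions of known facts, and we include their proofs. What we believe to be new is the description of top homology by test modules of large grade, together with the determination of the rings for which it is valid.

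Section 2 proves the results above and compares them with the commutative lemma. Section 3 treats filtered rings and relative $\mathscr{D}_X$-modules. There Theorem \ref{thm-filtered} extends the bound from the top homology to every homological degree.

\section{The Lemma for Arbitrary Rings}

Modules are left modules unless we say otherwise.

\begin{define}
For $A$-modules $N$ and $M$, set
\[
\depth_N M=\inf\{t\mid \Ext^t_A(N,M)\neq0\}.
\]
In particular $j(N)=\depth_N A$.
\end{define}

For an exact sequence $0\to M'\to M\to M''\to0$, the long exact sequence gives
\begin{align}
\depth_N M''&\ge\min\{\depth_N M,\ \depth_N M'-1\},\label{eqn-depth1}\\
\depth_N M'&\ge\min\{\depth_N M,\ \depth_N M''+1\}.\label{eqn-depth2}
\end{align}
The following standard dimension shift (compare \cite[\S2]{Shen}) replaces the Auslander--Buchsbaum formula.

\begin{proposition}\label{prop-AB}
We have $\depth_N M\ge j(N)-d$ in each of the following cases:
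\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ has a resolution of length at most $d$ by finite projectives;
\item $A$ is left Noetherian, $N$ is finite, and $\fdim M\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eqn-depth1} and induction we may assume $d=0$. In case (i), $M$ is a summand of a finite free module. In case (ii), $M$ is a filtered colimit of finite free modules by Lazard's theorem, and $\Ext^t_A(N,-)$ commutes with filtered colimits.
\end{proof}

\subsection{The Lemma}

The conclusion improves when the complex is exact for a while below its top homology. So we fix $0\le r\le i\le m$ and assume
\begin{equation}\label{eqn-gap}
H_q=0\quad\text{for } q>i \text{ and for } i-r<q<i.
\end{equation}
For a top homology $H_i$ with $i>0$ we can always take $r=1$.

\begin{lemma}\label{lem-depth}
Assume \eqref{eqn-gap} and let $c\in\mathbb{Z}$. If $\depth_N M_q\ge q+c$ for all $q$, then $\depth_N H_i\ge\min\{i+c,\ r+1\}$.
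\end{lemma}

\begin{proof}
We have $\coker d_{m+1}=M_m$ and exact sequences
\begin{equation}\label{eqn-cokernels}
0\to\coker d_{q+2}\to M_q\to\coker d_{q+1}\to0\qquad(i\le q<m).
\end{equation}
By \eqref{eqn-depth1}, the module $C_0=\coker d_{i+1}$ has $\depth_N C_0\ge i+c$. Put $C_t=M_{i-t}$ for $1\le t\le r$. By \eqref{eqn-gap} the sequence
\begin{equation}\label{eqn-coresolution}
0\to H_i\to C_0\to C_1\to\cdots\to C_r
\end{equation}
is exact. Break it into short exact sequences $0\to K_t\to C_t\to K_{t+1}\to0$, where $0\le t\le r$ and $K_0=H_i$. Starting from $\depth_N K_{r+1}\ge0$, inequality \eqref{eqn-depth2} gives $\depth_N K_t\ge\min\{i+c,r+1\}-t$ by descending induction.
\end{proof}

\begin{theorem}[Acyclicity Lemma]\label{thm-lemma}
Assume \eqref{eqn-gap} and one of the hypotheses \textup{(i)}, \textup{(ii)} of Theorem \ref{thm-intro-lemma}. Then
\[
\Ext^t_A(N,H_i)=0\qquad\text{whenever } 0\le t\le r \text{ and } j(N)>m-i+t.
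\]
\end{theorem}

\begin{proof}
Proposition \ref{prop-AB} gives $\depth_N M_q\ge j(N)-(m-q)\ge q+(t+1-i)$. Hence $\depth_N H_i\ge t+1$ by Lemma \ref{lem-depth}.
\end{proof}

Theorem \ref{thm-intro-lemma} is the case $r=1$.

\begin{remark}\label{rmk-limits}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item In (i) it is not enough that $M_q$ be finite with $\pdim M_q\le m-q$. Let $A=\prod_{\mathbb{N}}\mathbb{C}$ and $I=\bigoplus_{\mathbb{N}}\mathbb{C}$. The ideal $I$ is projective, $A$ is self-injective, and $\Hom_A(A/I,A)=0$. So $\pdim A/I\le1$ and $j(A/I)=\infty$. Now take $m=2$ and let $M_1=A/I$ be the only nonzero term.
\item Over a Noetherian ring, the modules $H_0,\dots,H_{i-1}$ can be any finite modules. Indeed, place a finite projective resolution of the desired $H_q$ in slots $\ge q$, discard the terms above slot $i$, and take the direct sum over $q$ together with a copy of $A$ in slot $i$.
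\end{enumerate}
\end{remark}

\subsection{The converse}

In this subsection and the next, $A$ is left and right Noetherian and all modules are finite. For a left or right module $M$, write $M^*=\Hom(M,A)$ and $E^t(M)=\Ext^t(M,A)$, and let $\Omega M$ be a first syzygy. We often use that $E^{t+1}(M)\cong E^t(\Omega M)$ for $t\ge1$.

\begin{define}
Let $k,r,n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $\cH_{k,r}$ is the class of left modules $H$ admitting an exact sequence $0\to H\to C_0\to\cdots\to C_r$ with $\pdim C_t\le k+t$ for each $t$.
\item $\cF_{k,r}$ is the class of left modules $H$ with $\Ext^t_A(N,H)=0$ whenever $0\le t\le r$ and $j(N)>k+t$.
\item $A$ satisfies $(Q_n)$ if $j(E^t(L))\ge t$ for all right modules $L$ and all $t\le n$.
\end{enumerate}
\end{define}

Let $1\le r\le i\le m$ and $k=m-i$. Then $\cH_{k,r}$ is exactly the class of modules $H_i$ arising from complexes with $\pdim M_q\le m-q$ that satisfy \eqref{eqn-gap}. One inclusion follows from \eqref{eqn-cokernels} and \eqref{eqn-coresolution}. For the other, place $C_t$ in slot $i-t$. Thus $\cH_{k,1}=\cH_k$, and $\cH_{k,0}$ is the class of submodules of its members. Theorem \ref{thm-lemma} gives $\cH_{k,r}\subseteq\cF_{k,r}$ for all $k$ and $r$.

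\begin{theorem}\label{thm-converse}
For $n\ge0$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ satisfies $(Q_{n+1})$;
\item $\cH_{k,r}=\cF_{k,r}$ whenever $k+r\le n$;
\item $\cH_{k,0}$ is closed under extensions for all $k\le n$;
\item $A$ satisfies $(Q_1)$, and $\cH_{k,1}$ is closed under extensions for all $k<n$.
\end{enumerate}
\end{theorem}

A semiprime Noetherian ring satisfies $(Q_1)$. Indeed, its classical quotient ring is semisimple, so $E^1(L)$ is torsion and $E^1(L)^*=0$. Hence Theorem \ref{thm-converse} implies Theorem \ref{thm-intro-converse}.

The proof needs three lemmas. Given a left or right module $M$, choose a resolution $P_\bullet$ by finite projectives and put $T_k(M)=\coker(P_k^*\to P_{k+1}^*)$. This is the Auslander transpose of $\Omega^kM$. Up to projective summands, it depends only on $\Omega^kM$ up to projective summands \cite{AB}. There is an exact sequence
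\begin{equation}\label{eqn-transpose}
0\to E^{k+1}(M)\to T_k(M)\to P_{k+2}^*\to T_{k+1}(M)\to0.
\end{equation}
Part (b) of the next lemma is a form of the Auslander--Bridger approximation. For part (c) compare \cite[Theorem 1.1]{O3}; here it follows from the Acyclicity Lemma.

\begin{lemma}\label{lem-transpose}
Let $M$ be a left or right module, $k\ge0$, and $T=T_k(M)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every map from $T$ to a module of projective dimension at most $k$ vanishes on $E^{k+1}(M)$.
\item There is a complex $Y=[Y_k\to\cdots\to Y_0]$ of finite projectives such that $H_q(Y)\cong E^{k+2-q}(T)$ for $2\le q\le k+1$, together with an exact sequence
\[
0\to H_1(Y)\to E^{k+1}(T)\to M\to H_0(Y).
\]
\item If $j(E^s(T))\ge s-1$ for $2\le s\le k$, then $E^s(T)=0$ for $1\le s\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may take $M$ to be a left module.

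(a) Let $C$ be a right module with $\pdim C\le k$. Then $\Hom(T,C)$ is the kernel of $C\otimes P_{k+1}\to C\otimes P_k$. Since $\Tor_{k+1}(C,M)=0$, this kernel is the image of $C\otimes P_{k+2}=\Hom(P_{k+2}^*,C)$. So every map $T\to C$ factors through the map $T\to P_{k+2}^*$ of \eqref{eqn-transpose}.

(b) Extend $P_k^*\to P_{k+1}^*$ to a resolution $V_\bullet$ of $T$ by finite projectives, with $V_0=P_{k+1}^*$ and $V_1=P_k^*$. The comparison theorem gives a chain map $P_{k+1-s}^*\to V_s$, $0\le s\le k+1$, which is the identity for $s=0,1$. Put $U_q=V_{k+1-q}^*$ for $-1\le q\le k+1$, and $P'=[P_{k+1}\to\cdots\to P_0]$. Dualizing gives a chain map $\phi\colon U\to P'$ which is the identity in degrees $k$ and $k+1$.

Let $Y$ be the cone of the restriction of $\phi$ to the subcomplexes formed by the terms of degree at most $k-1$. It lives in degrees $0,\dots,k$. Since $\phi$ induces the identity on the quotient complexes, $Y$ is quasi-isomorphic to the cone of $\phi$. So we have a long exact sequence
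\[
H_q(U)\to H_q(P')\to H_q(Y)\to H_{q-1}(U)\to H_{q-1}(P').
\]
Here $H_q(U)=E^{k+1-q}(T)$ for $0\le q\le k+1$. Moreover $H_0(P')=M$, $H_q(P')=0$ for $1\le q\le k$, and $H_{k+1}(\phi)$ is bijective. This gives (b).

(c) Suppose the top homology of $Y$ has index $q\ge2$. Then $q\le k$, and Theorem \ref{thm-lemma} gives $j(H_q(Y))\le k-q$. But (b) and the hypothesis give $j(H_q(Y))\ge k+1-q$. Hence $H_q(Y)=0$ for all $q\ge2$, which by (b) is the claim.
\end{proof}

The first conclusion of the next lemma is recorded in \cite[Lemma 2.3]{Huang}.

\begin{lemma}\label{lem-duality}
Let $G$ be a left or right module with $j(G)\ge k$. Suppose that $F=E^k(G)$ is nonzero and $j(F)\ge k$. Then $j(F)=k$, and there is a nonzero map from $G$ to a module of projective dimension at most $k$.
\end{lemma}

\begin{proof}
Take resolutions $P_\bullet\to G$ and $V_\bullet\to F$ by finite projectives. The first quadrant double complexes $\Hom(P_\bullet,V_\bullet^*)$ and $\Hom(V_\bullet,P_\bullet^*)$ are isomorphic. Neither $V_\bullet^*$ nor $P_\bullet^*$ has cohomology below degree $k$. Computing the total cohomology in degree $k$ in both ways gives
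\[
\Hom(G,E^k(F))\cong\Hom(F,E^k(G))=\Hom(F,F)\neq0.
\]
Finally, $E^k(F)$ embeds in the module resolved by $0\to V_0^*\to\cdots\to V_k^*$.
\end{proof}

Say that $A$ satisfies $(Q'_n)$ if, for every left module $W$ and every $0\le t\le n$, all submodules of $E^{t+1}(W)$ have grade at least $t$. Part (b) below is due to Auslander--Reiten and Hoshino--Nishida \cite{AR,HN}.

\begin{lemma}\label{lem-strong}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(Q'_k)$ holds and $L$ is a right module, then $E^k(E^{k+1}(L))$ embeds in $E^{k+2}(W)$ for some left module $W$.
\item The conditions $(Q_n)$ and $(Q'_n)$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=T_k(L)\supseteq G=E^{k+1}(L)$. The restriction $E^k(T)\to E^k(G)$ is zero. For $k=0$ this is Lemma \ref{lem-transpose}(a), and for $k\ge1$ it follows from $(Q'_k)$ and Lemma \ref{lem-transpose}(c). So $E^k(G)$ embeds in $E^{k+1}(T/G)$, which is $E^{k+2}(T_{k+1}(L))$ by \eqref{eqn-transpose}.

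(b) Assume $(Q_n)$. We prove the bound in $(Q'_n)$ by induction on $t$, the case $t=0$ being empty. Let $1\le t\le n$ and $B\subseteq E^{t+1}(W)\subseteq T=T_t(W)$. By induction, applied to $\Omega W$, we have $j(B)\ge t-1$. By Lemma \ref{lem-transpose}, the map $T^*\to B^*$ is zero and $E^s(T)=0$ for $1\le s\le t$. Therefore $E^{t-1}(B)\cong E^t(T/B)$, and this module has grade at least $t$. By Lemma \ref{lem-duality} it is zero. So $j(B)\ge t$.

Conversely assume $(Q'_n)$, and suppose $(Q_k)$ holds for some $k<n$. For a right module $L$, the module $G=E^{k+1}(L)$ has $j(G)\ge k$. By (a) and $(Q'_{k+1})$ we have $j(E^k(G))\ge k+1$. So $E^k(G)=0$ by Lemma \ref{lem-duality}, which proves $(Q_{k+1})$. As $(Q_0)$ is empty, $(Q_n)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
\emph{Step 1: \textup{(a)} implies \textup{(b)}.} We use induction on $r$. Let $H\in\cF_{k,0}$ with $k\le n$, and take $T=T_k(H)$ and $Y$ from Lemma \ref{lem-transpose}. Since $j(E^{k+1}(T))>k$, the map $E^{k+1}(T)\to H$ is zero. Hence $H$ embeds in $H_0(Y)$, and
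\[
j(H_q(Y))=j(E^{k+2-q}(T))\ge k+2-q\qquad(1\le q\le k).
\]
By Theorem \ref{thm-lemma}, $Y$ has no homology in positive degrees. So $\pdim H_0(Y)\le k$ and $H\in\cH_{k,0}$.

Now let $H\in\cF_{k,r}$ with $r\ge1$ and $k+r\le n$. By the case just treated, $H\subseteq C_0$ with $\pdim C_0\le k$. If $0\le t\le r-1$ and $j(N)>k+1+t$, both outer terms of
\[
\Ext^t_A(N,C_0)\to\Ext^t_A(N,C_0/H)\to\Ext^{t+1}_A(N,H)
\]
vanish, the first by Proposition \ref{prop-AB}. So $C_0/H\in\cF_{k+1,r-1}=\cH_{k+1,r-1}$. Splicing gives $H\in\cH_{k,r}$.

Each $\cF_{k,r}$ is closed under extensions. Thus (b) implies (c), and (a) implies (d).

\emph{Step 2: if $(Q_k)$ holds and $\cH_{k,0}$ is closed under extensions, then $(Q_{k+1})$ holds.} Let $L$ be a right module, and put $T=T_k(L)\supseteq G=E^{k+1}(L)$. Let $\psi\colon G\to C$ be a map with $\pdim C\le k$. In the exact sequence
\[
0\to G/\ker\psi\to T/\ker\psi\to T/G\to0,
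\]
the first term embeds in $C$, and the last embeds in a projective module by \eqref{eqn-transpose}. So $T/\ker\psi$ embeds in some $C'$ with $\pdim C'\le k$. By Lemma \ref{lem-transpose}(a), the resulting map $T\to C'$ kills $G$. Hence $\psi=0$.

By $(Q_k)$ we have $j(G)\ge k$. By Lemma \ref{lem-strong}, the module $F=E^k(G)$ embeds in some $E^{k+2}(W)\cong E^{k+1}(\Omega W)$, and so $j(F)\ge k$. If $F$ were nonzero, Lemma \ref{lem-duality} would produce a nonzero $\psi$. Therefore $j(G)\ge k+1$.

By induction on $k$, this shows that (c) implies (a).

\emph{Step 3: if $(Q_{k+1})$ holds, then $H\in\cH_{k+1,0}$ if and only if $\Omega H\in\cH_{k,1}$.} Write $\Omega H=\ker(P\to H)$. If $H\subseteq C$ with $\pdim C\le k+1$, then $0\to\Omega H\to P\to C$ is exact, so $\Omega H\in\cH_{k,1}$.

Conversely, take an exact sequence $0\to\Omega H\to C_0\to C_1\to K\to0$ with $\pdim C_t\le k+t$. The horseshoe lemma shows that $\Omega^{k+1}H$, $\Omega^{k+1}(C_0/\Omega H)$ and $\Omega^{k+2}K$ agree up to projective summands. Hence so do $T=T_{k+1}(H)$ and $T_{k+2}(K)$. Condition $(Q_{k+1})$, applied to $\Omega T$, gives $j(E^s(T))\ge s-1$ for $2\le s\le k+2$. Lemma \ref{lem-transpose}(c), applied to $K$, then gives $E^s(T)=0$ for $1\le s\le k+2$. Finally Lemma \ref{lem-transpose}(b), applied to $H$, embeds $H$ in a module $H_0(Y)$ of projective dimension at most $k+1$.

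\emph{Step 4: \textup{(d)} implies \textup{(a)}.} Suppose $(Q_{k+1})$ holds for some $0\le k<n$. Since $\cH_{k,1}$ is closed under extensions, so is $\cH_{k+1,0}$, by Step 3 and the horseshoe lemma. Step 2 gives $(Q_{k+2})$. Starting from $(Q_1)$, we reach $(Q_{n+1})$.
\end{proof}

Condition $(Q_1)$ cannot be dropped from (d), even if $\cH_{k,1}=\cF_{k,1}$ for all $k$.

\begin{example}\label{ex-quiver}
Consider the quiver with arrows $a_1,a_2,a_3\colon1\to2$ and $c\colon2\to3$, and the $\mathbb{C}$-algebra whose right modules are its representations with $ca_1=0$. Let $X$ be the representation $(\mathbb{C}^2,\mathbb{C}^2,0)$ in which $a_1$ is the identity and $a_2,a_3$ are the matrix units $e_{12},e_{21}$. Let $A$ be the one-point extension of this algebra by $X$. The indecomposable projective right $A$-modules $P(0),\dots,P(3)$, with tops $S(0),\dots,S(3)$, have respective radicals
\[
X,\qquad S(2)\oplus P(2)^2,\qquad P(3),\qquad 0.
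\]
There is an exact sequence $0\to P(2)^4\to P(1)^2\to X\to0$. So $A$ has global dimension $2$, and $\pdim S(1)=2$.

Let $X'\subset X$ be generated by $\ker a_2$, so that $X/X'=S(1)$. A map $X'\to A$ sends the generator to a vector at vertex $1$ killed by $a_2$. Hence $(X')^*$ is spanned by the inclusion into $P(0)$. As $S(1)^*=0$, the same holds for $X^*$. Since $P(0)^*=\mathbb{C}$, both $S(0)=P(0)/X$ and $P(0)/X'$ have grade $2$.

For any right module $F$ with $j(F)\ge2$, the dual of a length two resolution of $F$ resolves $N=E^2(F)$. So $j(N)\ge2$ and
\[
\Ext^t_A(N,H)\cong\Tor_{2-t}(F,H).
\]
Let $H\in\cF_{1,0}$. Using a length two resolution of $H$, the module $F=E^2(H)=T_1(H)$ has grade at least $2$ by Lemma \ref{lem-transpose}(a),(c). Then $\Hom(F,F)\cong\Tor_2(F,H)=0$, so $\pdim H\le1$.

If moreover $H\in\cF_{0,1}$, then the left exact functor $\Tor_1(-,H)$ vanishes on $S(0)$ and $P(0)/X'$, hence on $S(1)$. It vanishes on $S(3)$, which is projective. It also vanishes on $S(2)$, because $\pdim S(2)=1$ gives $\Tor_1(S(2),H)\cong\Hom(E^1(S(2)),H)$ and $E^1(S(2))^*=0$. So $H$ is projective. Thus for every $k$, the members of $\cF_{k,1}$ have projective dimension at most $k$, and $\cF_{k,1}=\cH_{k,1}$.

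On the other hand, $\pdim S(1)=2$. By the mirror image of the argument for $\cF_{1,0}$, there is a surjection $F\to S(1)$ with $j(F)\ge2$. The dual of its kernel is $E^1(S(1))$. This is nonzero, since a projection of the radical of $P(1)$ onto $P(2)$ does not extend to $P(1)$. As $F\cong E^2(E^2(F))$, condition $(Q'_1)$ fails, and therefore so does $(Q_1)$.
\end{example}

\subsection{Criteria without test modules}

Let $\cG_k$ be the class of left modules all of whose nonzero submodules have grade at most $k$. Then $\cH_{k,0}\subseteq\cF_{k,0}\subseteq\cG_k$.

\begin{corollary}\label{cor-two-sided}
We have $\cH_{k,0}=\cG_k$ for all $k$ if and only if both $A$ and $A^{\op}$ are quasi-Auslander.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-converse} we may assume that $A$ is quasi-Auslander, and must decide when $\cF_{k,0}=\cG_k$. Let $\cT_k$ be the class of left modules of grade greater than $k$. If $\cT_k$ is closed under quotients, then clearly $\cF_{k,0}=\cG_k$. Conversely, assume this equality. Let $\overline N$ be a quotient of some $N\in\cT_k$, and let $N_0$ be maximal among the submodules of $\overline N$ lying in $\cT_k$. As $\cT_k$ is closed under extensions, $\overline N/N_0\in\cG_k=\cF_{k,0}$. Being a quotient of $N$, this module is zero. So $\overline N\in\cT_k$.

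For $N'\subseteq N\in\cT_k$, the long exact sequence shows that $N/N'\in\cT_k$ if and only if $j(N')\ge k$. Also, $\cT_k$ consists exactly of the modules $E^{k+1}(L)$ with $L$ a right module, because $N\cong E^{k+1}(T_k(N))$ for $N\in\cT_k$. So every $\cT_k$ is closed under quotients if and only if $A^{\op}$ satisfies every $(Q'_n)$. Now apply Lemma \ref{lem-strong}(b) to $A^{\op}$.
\end{proof}

Recall that $A$ is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides and every submodule of every $E^t(M)$ has grade at least $t$. The latter condition is left-right symmetric \cite[Theorem 3.7]{FGR}. Corollary \ref{cor-intro} is the case $r=1$ of the following.

\begin{corollary}\label{cor-AG}
If $A$ is Auslander--Gorenstein, then $H\in\cH_{k,r}$ if and only if $j(E^p(H))\ge p+r+1$ for all $p>k$.
\end{corollary}

\begin{proof}
Let $0\to H\to C_0\to\cdots\to C_r\to K\to0$ be exact with $\pdim C_t\le k+t$. For $p>k$, dimension shifting gives $E^p(H)\cong E^{p+r+1}(K)$. This module has grade at least $p+r+1$.

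Conversely, by Theorem \ref{thm-converse} it suffices to show that $H\in\cF_{k,r}$. Let $0\le t\le r$ and $j(N)>k+t$, and write $\mathbb{D}=\RHom(-,A)$. The complex $\mathbb{D}H$ has bounded cohomology and $H\cong\mathbb{D}\mathbb{D}H$. So, with morphisms taken in the derived category,
\[
\Ext^t_A(N,H)\cong\Hom(\mathbb{D}H,\mathbb{D}N[t]).
\]
It is therefore enough to show that $\Hom(E^p(H),\mathbb{D}N[p+t])=0$ for every $p$. If $p\le k$, this holds because $\mathbb{D}N$ has no cohomology in degrees at most $p+t$. If $p>k$, it holds because $\mathbb{D}N$ is represented by finite projectives in nonnegative cohomological degrees and $p+t<j(E^p(H))$.
\end{proof}

\begin{example}
Let $A=\mathbb{C}[x,y,z]$ and $k=0$. The top homology $H$ of $(x,y,z)\colon A^3\to A$ has $j(E^1(H))=3$, so the bound $p+2$ is attained. The ideal $I=(x,y)$ satisfies the conclusion of Lemma \ref{lem-Bath}, and even \eqref{A}. But $j(E^1(I))=2$, so $I\notin\cH_0$.
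\end{example}

\subsection{Comparison with the commutative lemma}

As explained in \cite[\S2.2]{Bath}, neither Lemma \ref{lem-Bath} nor the Peskine--Szpiro lemma contains the other. Both follow from Lemma \ref{lem-depth}. Indeed, let $(A,\mathfrak m)$ be a commutative Noetherian local ring, and suppose $\depth M_q\ge q$ for all $q$. Taking $N=A/\mathfrak m$ and $c=0$ gives $\depth H_i\ge\min\{i,2\}$ for a top homology $H_i$ with $i>0$. If instead $\fdim M_q\le m-q$, then \eqref{A} with $N=A/\mathfrak p$ shows that every associated prime of $H_i$ has grade at most $m-i$. These commutative cases are routine consequences of the depth lemma, and we claim no novelty for them.

\section{The case of filtered rings and relative $\mathscr{D}_X$-modules}

By Remark \ref{rmk-limits}(b), the lower homology modules are individually unrestricted. Characteristic varieties let us restrict them relative to the higher ones.

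\subsection{Positively filtered rings}

Let $A$ carry an exhaustive positive filtration such that $S=\gr A$ is commutative and Noetherian. Then $A$ is left and right Noetherian. For a finite left or right module $M$, choose a good filtration and put $\Ch(M)=\Supp_S\gr M\subseteq\Spec S$. We use the following standard facts; see \cite[Appendices III--IV]{Bjork} and \cite[Appendix D]{HTT}.

\begin{proposition}\label{prop-filtered}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Ch(M)$ is independent of the filtration and is empty only if $M=0$. For $M'\subseteq M$ we have $\Ch(M)=\Ch(M')\cup\Ch(M/M')$.
\item $\Ch(E^t(M))\subseteq\Supp\Ext^t_S(\gr M,S)$.
\item If $S$ is regular of finite Krull dimension, then $A$ is Auslander regular.
\end{enumerate}
\end{proposition}

The next proof localizes the double $\Ext$ method of \cite{Bath} at a point of $\Spec S$.

\begin{theorem}\label{thm-filtered}
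Suppose $S$ is regular of finite Krull dimension, and let $M_\bullet$ be a complex of finite modules with $\pdim M_q\le m-q$. Then for every $q$, each irreducible component of $\bigcup_{p\ge q}\Ch(H_p)$ has codimension at most $m-q$.
\end{theorem}

\begin{proof}
Let $\mathfrak p$ be the generic point of such a component and $h$ its height. Let $l\ge q$ be the largest index with $\mathfrak p\in\Ch(H_l)$. Call a finite module $M$ \emph{negligible} if $\mathfrak p\notin\Ch(M)$. Negligible modules are closed under subquotients and extensions. By Proposition \ref{prop-filtered}(b), $E^t(M)$ is negligible if $M$ is negligible or if $t>h$.

The module $(\gr H_l)_{\mathfrak p}$ has finite length over the regular local ring $S_{\mathfrak p}$. So $E^t(H_l)$ is negligible for $t\neq h$. By the biduality spectral sequence, $H_l$ has a finite filtration whose factors are subquotients of the modules $E^t(E^t(H_l))$. Since $H_l$ is not negligible, neither is $E^h(H_l)$.

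Now consider the spectral sequence with second page $E^t(H_p)$ that converges to $\Ext^{t+p}_A(M_\bullet,A)$. Its differentials go from position $(t,p)$ to position $(t+u,\,p-u+1)$, where $u\ge2$. Those leaving $(h,l)$ have negligible targets, since $t>h$ there. Those arriving at $(h,l)$ have negligible sources, since $p>l$ there. So the limit term at $(h,l)$ is not negligible, and $\Ext^{h+l}_A(M_\bullet,A)\neq0$.

On the other hand, $E^t(M_p)=0$ whenever $t+p>m$. Hence $\Ext^v_A(M_\bullet,A)=0$ for $v>m$. Therefore $h\le m-l\le m-q$.
\end{proof}

\subsection{The lemma for relative $\mathscr{D}_X$-modules}

Let $\mathscr{O}$ be the coordinate ring of a smooth irreducible affine complex variety $X$ of dimension $n$, or the local ring at a point of an $n$-dimensional complex manifold $X$. Let $\mathscr{D}$ be its ring of differential operators. For a finitely generated commutative $\mathbb{C}$-algebra $R$, give $A=\mathscr{D}\otimes_{\mathbb{C}}R$ the relative order filtration, so that $S=\gr\mathscr{D}\otimes_{\mathbb{C}}R$. In \cite{Bath} the ring $R$ is a regular domain. In part (a) below it may be singular or nonreduced.

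\begin{corollary}
Let $M_\bullet$ be a complex of finite $A$-modules with $m=n$ and $\pdim M_q\le n-q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $H_i$ be the top homology, with $i>0$, and let $t\in\{0,1\}$. Then $\Ext^t_A(N,H_i)=0$ for every finite $N$ with $\dim\Supp_{\mathscr{O}}N<i-t$. In particular, every nonzero submodule of $H_i$ has support of dimension at least $i$.
\item If $R$ is a regular domain, then for every $q$ each irreducible component of $\bigcup_{p\ge q}\Ch(H_p)$ has codimension at most $n-q$. Moreover, the possible top homologies are exactly those of Corollary \ref{cor-intro}.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We may assume $N\neq0$. Put $I=\ann_{\mathscr{O}}\gr N$. Since $\gr N$ is finite over $S$, the ideal $I$ defines $\Supp_{\mathscr{O}}\gr N=\Supp_{\mathscr{O}}N$. So $I$ contains an $\mathscr{O}$-regular sequence of length $c=n-\dim\Supp_{\mathscr{O}}N$. As $S$ is flat over $\mathscr{O}$, it follows that $\Ext^u_S(\gr N,S)=0$ for $u<c$. Proposition \ref{prop-filtered} now gives $j(N)\ge c>n-i+t$, and Theorem \ref{thm-lemma} applies.

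(b) Here $S$ is regular of finite Krull dimension. Apply Theorem \ref{thm-filtered} and Proposition \ref{prop-filtered}(c).
\end{proof}

In particular, the acyclicity criteria of \cite[Lemmas 3.4 and 3.6]{Bath} hold for every finitely generated commutative $\mathbb{C}$-algebra $R$.

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{Syzygy modules for Noetherian rings}, J. Algebra \textbf{183} (1996), 167--185.

\bibitem{Bath} D.~Bath, \emph{A noncommutative analogue of the Peskine--Szpiro Acyclicity Lemma}, arXiv:2109.14223.

\bibitem{Bjork} J.-E.~Bj\"ork, \emph{Analytic $\mathscr{D}$-modules and applications}, Kluwer, 1993.

\bibitem{FGR} R.~Fossum, P.~Griffith and I.~Reiten, \emph{Trivial extensions of abelian categories}, Lecture Notes in Math. \textbf{456}, Springer, 1975.

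\bibitem{HN} M.~Hoshino and K.~Nishida, \emph{A generalization of the Auslander formula}, in: Representations of algebras and related topics, Fields Inst. Commun. \textbf{45}, Amer. Math. Soc., 2005.

\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem{Huang} Z.~Huang, \emph{On the grade of modules over Noetherian rings}, arXiv:math/0409163.

\bibitem{HI} Z.~Huang and O.~Iyama, \emph{Auslander-type conditions and cotorsion pairs}, arXiv:math/0702492.

\bibitem{O1} Y.~Otake, \emph{Ext modules related to syzygies of the residue field}, arXiv:2304.02900.

\bibitem{O2} Y.~Otake, \emph{An approach to Martsinkovsky's invariant via Auslander's approximation theory}, arXiv:2504.09505.

\bibitem{O3} Y.~Otake, \emph{Auslander-type grade conditions and subcategories related to syzygy modules}, arXiv:2611.00913.

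\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{Po} J.-F.~Pommaret, \emph{Differential homological algebra and general relativity}, arXiv:1907.12387.

\bibitem{Shen} D.~Shen, \emph{A Serre-type criterion for $n$-Gorenstein rings and its application to Nakayama algebras}, arXiv:2607.17497.

\end{thebibliography}

\end{document}
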